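\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{theorem0}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Notation}[Theorem]{Notation}

\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\DeclareMathOperator{\initial}{in}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\wt}{wt}

\begin{document}
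\title{Birational geometry of square-free initial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study which projective varieties have a square-free initial ideal in some embedding.
In characteristic zero, we prove that on a smooth model of such a variety no nef vector bundle has a non-zero map to a sheaf of differential forms of positive degree.
In particular, the variety has no smooth minimal model.
We also construct square-free quadratic initial ideals for all smooth rational surfaces.
Hence a smooth projective surface admits a square-free initial ideal if and only if it is rational.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Throughout, $K$ is an algebraically closed field of characteristic zero, and $\N=\{0,1,2,\dots\}$.
Varieties are reduced and irreducible.
Let $X$ be a projective variety of positive dimension.
We say that $X$ \emph{admits a square-free initial ideal} if there are an embedding $X\subset\PP^N$, a system of coordinates, and a term order $\prec$ such that $\initial_\prec(I_X)$ is generated by square-free monomials.
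The same terminology is used for quadratic initial ideals.

Quadratic and square-free initial ideals are the two kinds of Gr\"obner degenerations most often looked for in combinatorics and algebraic statistics.
Shibuta \cite{Shibuta} proved that both kinds pass to contraction ideals under a wide class of monomial homomorphisms, and in particular to the defining ideals of Veronese subrings.
It is natural to ask when such an initial ideal can be created by changing the embedding.
For quadratic initial ideals the answer is ``always'', by Eisenbud--Reeves--Totaro \cite{ERT}.
For square-free initial ideals the answer is positive for normal toric varieties, by the theorem of Knudsen--Mumford--Waterman \cite{KKMS}, but it is negative in general.

The known obstruction is cohomological.
Conca--Varbaro \cite{CV} showed that a square-free Gr\"obner degeneration preserves the Hilbert functions of local cohomology.
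Constantinescu--De Negri--Varbaro \cite{CDV} conjectured that a smooth projective variety with a square-free initial ideal is arithmetically Cohen--Macaulay with negative $a$-invariant, and Ramkumar \cite{Ramkumar} recently proved this by Hodge theory.
In terms of the abstract variety, the conclusion is that $H^i(X,\OO_X)=0$ for $i>0$.
This condition does not separate rational varieties from Enriques surfaces, or from surfaces of general type with $p_g=q=0$.

In this paper, we prove a stronger obstruction, which is birational and needs no hypothesis on singularities.

\begin{theorem0}[Theorem \ref{main}]\label{thm1}
Suppose that $X$ admits a square-free initial ideal.
Let $W$ be a smooth projective variety birational to $X$, and $\E$ a nef vector bundle on $W$.
Then $\Hom(\E,\Omega_W^r)=0$ for all $r\ge1$.
\end{theorem0}

For $X$ smooth and $\E=\OO_X$ this is, by Hodge symmetry, the vanishing recalled above.
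Other choices of $\E$ give the following.

\begin{theorem0}[Theorem \ref{birational}]\label{thm2}
Suppose that $X$ admits a square-free initial ideal.
\begin{enumerate}
\item $X$ has no dominant rational map to a smooth projective variety of positive dimension with nef canonical class.
In particular, if $X$ is smooth then $K_X$ is not nef, and if moreover $X$ has Picard number one then $X$ is a Fano variety.
\item The smooth projective models of $X$ have no non-trivial connected finite \'etale covers.
\item If $X$ is a surface, then $X$ is rational.
If $X$ is a uniruled threefold, then $X$ is rationally connected.
\end{enumerate}
\end{theorem0}

For smooth surfaces we also prove the converse, and so the question has a complete answer in dimension two.

\begin{theorem0}[Theorem \ref{classification}]\label{thm3}
For a smooth projective surface $X$, the following are equivalent.
\begin{enumerate}
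\item $X$ admits a square-free initial ideal.
\item $X$ admits a square-free quadratic initial ideal.
\item $X$ is rational.
\end{enumerate}
\end{theorem0}

We do not prove that $X$ is rationally connected in general; see Remark \ref{limits}.

The proof of Theorem \ref{thm1} measures the order of vanishing of a form along the components of a Gr\"obner degeneration, an idea close to the weight functions of Musta\c{t}\u{a}--Nicaise \cite{MN}.
We choose a component where this order is smallest and show that the leading coefficient of the form has no poles there, although it has negative degree.
The absence of poles is an extension theorem for logarithmic forms, in the spirit of \cite{GKKP}.
It is needed only on surface singularities having a union of coordinate axes as a hyperplane section.
These singularities are classical (compare the minimal singularities of \cite{Kollar85}), and we prove directly what we need about them.

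Two examples show the scope of the results.
An Enriques surface is arithmetically Cohen--Macaulay with negative $a$-invariant in every sufficiently ample embedding, and it admits quadratic initial ideals.
By Theorem \ref{thm3}, it admits no square-free initial ideal at all.
On the other hand, let $Q$ and $Q'$ be general quadrics in $x_1,\dots,x_5$.
The cubic threefold
\[
x_1x_2x_3+x_4Q+x_5Q'=0
\]
is smooth, and its initial term for the reverse lexicographic order with $x_5\prec\dots\prec x_1$ is $x_1x_2x_3$.
It is not rational \cite{CG}, so Theorem \ref{thm3} does not extend to threefolds.

\section{Preliminaries on Gr\"obner degenerations}
We refer to \cite{Eisenbud} and \cite{Sturmfels} for Gr\"obner bases.
A square-free monomial ideal $J\ne(1)$ is the ideal $I_\Gamma$ generated by the non-faces of a simplicial complex $\Gamma$, and its minimal primes correspond to the facets of $\Gamma$.

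\begin{Proposition}\label{family}
Suppose that $X$ has dimension $n$ and admits a square-free initial ideal.
Let $F$ be its function field and $t$ an indeterminate.
There are generators $f_1,\dots,f_N$ of $F$ and positive integers $w_1,\dots,w_N$ such that the ring
\[
\A=K[t,y_1,\dots,y_N]\subset F(t),\qquad y_l=f_lt^{w_l},
\]
has the following property: $\A/t\A$ is the quotient of the polynomial ring in the $y_l$ by an ideal $I_\Gamma$, and all facets of $\Gamma$ have $n$ elements.
\end{Proposition}
\begin{proof}
We discard the variables lying in $I=I_X$, and number the others $x_0,\dots,x_N$ so that $x_0$ is the smallest.
Finitely many comparisons of monomials in a term order can be realized by a weight vector.
So there is $u\in\N^{N+1}$ with $\initial_u(I)=\initial_\prec(I)$ and $w_l:=u_l-u_0>0$ for $l\ge1$.

Put $f_l=x_l/x_0\in F$, and let $I'$ be the ideal obtained from $I$ by setting $x_0=1$.
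For a homogeneous polynomial $g$, setting $x_0=1$ in $\initial_u(g)$ gives $\initial_w(g|_{x_0=1})$.
Hence $\initial_w(I')$ is obtained from $\initial_u(I)$ by setting $x_0=1$, and it is a square-free monomial ideal.
By \cite[Theorem 15.17]{Eisenbud}, $\A$ is a flat family over $K[t]$ whose special fiber is defined by $\initial_w(I')$.
Since $\A$ is an affine domain of dimension $n+1$, all components of $\A/t\A$ have dimension $n$.
\end{proof}

\begin{Notation}\label{notation}
We grade $\A$ by $\deg t=1$ and $\deg y_l=w_l$.
The elements of $F$ have degree $0$.
For a facet $\sigma$ of $\Gamma$, put
\[
\q_\sigma=\langle t,\ y_l\mid l\notin\sigma\rangle,\qquad
\Aff^\sigma=\Spec\A/\q_\sigma=\Spec K[y_l\mid l\in\sigma].
\]
The grading gives an action of $\Gm$ on $\Aff^\sigma$.
The ring $\OO_\sigma=\A_{\q_\sigma}$ is a discrete valuation ring with uniformizer $t$.
\end{Notation}

At a point of $\Aff^\sigma$ where $y_l\ne0$ for all $l\in\sigma$, the special fiber coincides with $\Aff^\sigma$.
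Thus $t$ and the $y_l$, $l\in\sigma$, are \'etale coordinates on $\Spec\A$ there.
It follows that near such a point
\begin{equation}\label{basis}
\dlog t,\qquad \dlog f_l=\dlog y_l-w_l\dlog t\quad(l\in\sigma)
\end{equation}
form a basis of the $1$-forms with logarithmic poles along $t=0$.
In particular, the forms $\dlog f_l$, $l\in\sigma$, are a basis of $\Omega_{F/K}$.

A vector bundle $\E$ on a projective variety is \emph{nef} if its pull-back to any smooth projective curve has no non-zero map to a line bundle of negative degree.
This property is preserved by pull-back and by extension of the ground field.

\begin{Lemma}\label{negative}
Let $\E$ be a nef vector bundle on a projective variety $W$, and $\psi:\Aff^\sigma\dashrightarrow W$ a $\Gm$-invariant rational map.
Let $g$ be a rational section of $\psi^*\E^\vee$ which is regular in codimension one and homogeneous of negative degree.
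Then $g=0$.
\end{Lemma}
\begin{proof}
The domain $U$ of $\psi$ is $\Gm$-stable, its complement has codimension at least two, and $g$ is regular on $U$.
Suppose that $g\ne0$, and let $-j$ be its degree.
Consider the maps $h=(h_l)_{l\in\sigma}:\Aff^2\to\Aff^\sigma$, where $h_l$ is a binary form of degree $w_l$.
For each $v\in\Aff^2\setminus\{0\}$, the evaluation $h\mapsto h(v)$ is linear and surjective.
So the pairs $(h,[v])$ with $[v]\in\PP^1$ and $h(v)\notin U$ form a set of codimension at least two.
Hence a general $h$ maps $\Aff^2\setminus\{0\}$ into $U$, and $h^*g\ne0$.
Then $\psi\circ h$ descends to a morphism $\gamma:\PP^1\to W$, and $h^*g$ is a non-zero map $\gamma^*\E\to\OO_{\PP^1}(-j)$.
This contradicts nefness.
\end{proof}

\section{Differential forms and square-free initial ideals}
We first prove an extension theorem on certain surface singularities.
Then we apply it to the local rings of $\A$ in codimension two.

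\subsection{The case of surface singularities}
\begin{Definition}
Let $(B,\m)$ be a two-dimensional local domain essentially of finite type over $K$, and $0\neq t\in\m$.
We say that $t$ \emph{cuts out coordinate axes} if the following hold.
\begin{enumerate}
\item $B/tB$ is reduced, and its quotients $\OO_1,\dots,\OO_s$ by its minimal primes are discrete valuation rings.
\item Inside $\prod_l\OO_l$, the maximal ideal of $B/tB$ is $\prod_l\m_l$, where $\m_l$ is the maximal ideal of $\OO_l$.
\end{enumerate}
\end{Definition}
We do not assume that $B$ is normal.

\begin{Notation}\label{local}
Suppose that $t$ cuts out coordinate axes.
Let $Y\to\Spec B$ be a projective birational morphism with $Y$ regular.
Let $T$ be the divisor of $t$ on $Y$, and assume that $\Theta=T_{\mathrm{red}}$ has simple normal crossings.
A divisor on $Y$ is \emph{exceptional} if it is supported in the closed fiber.

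Lifting a transcendence basis of $B/\m$ over $K$, we obtain a subfield $\kappa\subset B$ over which $B/\m$ is finite.
Degrees and Euler characteristics are computed over $\kappa$, and $K_Y$ is the class of $\bigwedge^2\Omega_{Y/\kappa}$.
\end{Notation}

The intersection form on exceptional divisors is negative definite \cite[Lemma 14.1]{Lipman}.
Since the fibers of $Y\to\Spec B$ have dimension at most one, $H^2$ vanishes for all coherent sheaves on $Y$.

\begin{Lemma}\label{vanishing}
$H^1(Y,\OO_Y)=0$ and $H^1(Y,\OO_Y(-\Theta))=0$.
\end{Lemma}
\begin{proof}
Write $T=T'+T''$, where $T'$ is exceptional and $T''$ has no exceptional component.
At each minimal prime of $tB$, the ring $B$ is a discrete valuation ring with uniformizer $t$.
So $T''$ is reduced, and its components are proper and birational over the schemes $\Spec\OO_l$, hence isomorphic to them.
Let $B'=H^0(Y,\OO_Y)$, the normalization of $B$.
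The fiber of $Y$ over each maximal ideal of $B'$ is connected and meets $T''$.

Let $Z$ be $T$ or $\Theta$.
We claim that $H^0(Z,\OO_Z)\to\prod_l\OO_l$ is injective.
For $Z=\Theta$ this holds because the regular functions on a connected component of the reduced closed fiber form a field.
For $Z=T$ the kernel is
\[
H^0(T',\OO_{T'}(-T''))\cong H^0(T',\OO_{T'}(T')).
\]
We show that $H^0(P,\OO_P(P))=0$ for every effective exceptional divisor $P$.
If $P\ne0$, it has a component $E$ with $P\cdot E<0$.
The assertion then follows by induction from
\[
0\to\OO_{P-E}(P-E)\to\OO_P(P)\to\OO_E(P)\to0.
\]

Next we claim that $B'\to H^0(Z,\OO_Z)$ is surjective.
Let $g\in H^0(Z,\OO_Z)$ have image $(g_l)\in\prod_l\OO_l$.
All $\OO_l$ have residue field $B/\m$.
Suppose that the branches $l$ and $l'$ meet the same connected component of the reduced closed fiber.
The field of regular functions on that component contains $B/\m$ and embeds in $B/\m$ over $B/\m$, so it equals $B/\m$.
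Hence $g_l$ and $g_{l'}$ have the same value in $B/\m$.
By the Chinese remainder theorem, some $b\in B'$ has the same value as $g$ on every branch.
The image of $g-b$ lies in $\prod_l\m_l$, which is contained in the image of $B$.
By the injectivity proved above, $g$ comes from $B'$.

Thus $H^1(Y,\OO_Y(-Z))\to H^1(Y,\OO_Y)$ is injective.
For $Z=T$, this says that multiplication by $t$ is injective on $H^1(Y,\OO_Y)$.
This module has finite length, so it is zero.
Taking $Z=\Theta$ gives the second assertion.
\end{proof}

\begin{Lemma}\label{numerical}
Every non-zero effective exceptional divisor $P$ satisfies
\[
P\cdot P<0\qquad\text{and}\qquad P\cdot(K_Y+\Theta+P)<0.
\]
\end{Lemma}
\begin{proof}
The first inequality is negative definiteness.
By Lemma \ref{vanishing} and the vanishing of $H^2$, both $\OO_P$ and $\OO_P(-\Theta)$ have vanishing $H^1$.
So $\chi(\OO_P)>0$ and $\chi(\OO_P(-\Theta))\ge0$.
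By Riemann--Roch,
\[
P\cdot(K_Y+P)<0,\qquad P\cdot(K_Y+2\Theta+P)\le0.
\]
The sum of these two inequalities gives the result.
\end{proof}

\begin{Proposition}\label{extension}
Let $\E$ be a vector bundle on $Y$ which is nef on every exceptional curve, and let $r\ge0$.
A rational section of $\E^\vee\otimes\Omega^r_{Y/K}(\log\Theta)$ whose poles are all exceptional is regular.
\end{Proposition}
\begin{proof}
First let $M$ be one of the divisors $0$ and $K_Y+\Theta$.
Suppose that a rational section of $\E^\vee(M)$ has exceptional polar divisor $P\ne0$.
By Lemma \ref{numerical}, some component $E$ of $P$ has $(M+P)\cdot E<0$.
The section restricts to a non-zero map $\E|_E\to\OO_E(M+P)$, contrary to nefness.
So the assertion holds for $\E^\vee$ and for $\E^\vee(K_Y+\Theta)$.
In particular it holds for $r=0$.

Let $r\ge1$.
We have an exact sequence of vector bundles
\[
0\to\Omega_{\kappa/K}\otimes\OO_Y\to\Omega_{Y/K}(\log\Theta)\to\Omega_{Y/\kappa}(\log\Theta)\to0.
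\]
All closed points of $Y$ lie on $\Theta$, and the multiplicities of $T$ are non-zero in $K$.
So $\dlog t$ is a nowhere vanishing section of the rank two bundle $\Omega_{Y/\kappa}(\log\Theta)$.
Thus $\Omega_{\kappa/K}$ and $\dlog t$ generate a trivial subbundle of $\Omega_{Y/K}(\log\Theta)$ with quotient $\OO_Y(K_Y+\Theta)$.
Taking exterior powers, we get
\[
0\to(\E^\vee)^{\oplus a}\to\E^\vee\otimes\Omega^r_{Y/K}(\log\Theta)\to\E^\vee(K_Y+\Theta)^{\oplus b}\to0
\]
for some $a,b\in\N$.

Suppose that a rational section $\xi$ of the middle term has exceptional polar divisor $P\ne0$.
By the first paragraph, its image in the right-hand term is regular.
Hence, for every component $E$ of $P$, the leading coefficient of $\xi$ along $E$ is a non-zero section of $\E^\vee(P)^{\oplus a}|_E$.
Choosing $E$ with $P\cdot E<0$, we contradict nefness.
\end{proof}

\subsection{Reduction to the case of surface singularities}
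\begin{Theorem}\label{main}
Suppose that $X$ admits a square-free initial ideal.
Let $W$ be a smooth projective variety birational to $X$, and $\E$ a nef vector bundle on $W$.
Then $\Hom(\E,\Omega_W^r)=0$ for all $r\ge1$.
\end{Theorem}
\begin{proof}
We use Notation \ref{notation}.
Suppose that $\eta\in H^0(W,\E^\vee\otimes\Omega_W^r)$ is non-zero.
The inclusion $F\subset F(t)$ gives a $\Gm$-invariant rational map $\Spec\A\dashrightarrow W$.
We use the same letters for $\E$, $\eta$ and their pull-backs.

Let $\sigma$ be a facet.
As $W$ is proper, the rational map is defined on $\Spec\OO_\sigma$.
It restricts to a $\Gm$-invariant rational map $\psi_\sigma:\Aff^\sigma\dashrightarrow W$.
Write
\[
\eta=\sum_{J\subset\sigma,\ |J|=r}c_J\,\dlog f_J,\qquad \dlog f_J=\bigwedge_{l\in J}\dlog f_l,
\]
where the $c_J$ are rational sections of $\E^\vee$ on $W$.
Let $j_\sigma$ be the minimum of the orders of the $c_J$ at $\OO_\sigma$.
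By \eqref{basis}, $j_\sigma$ is the order of $\eta$ at $\OO_\sigma$ as a logarithmic form with values in $\E^\vee$.
In particular $j_\sigma\ge0$.

We now fix $\sigma$ such that $j=j_\sigma$ is the smallest possible, and write $\psi=\psi_\sigma$.
Let $g_J$ be the restriction of $t^{-j}c_J$ to $\Aff^\sigma$.
The $g_J$ are rational sections of $\psi^*\E^\vee$, homogeneous of degree $-j$, and not all zero.

Let $\rho$ be the map from logarithmic forms on $\Spec\OO_\sigma$ to rational forms on $\Aff^\sigma$ which restricts regular forms and sends $\dlog t$ to $0$.
By \eqref{basis},
\begin{equation}\label{leading}
\rho(t^{-j}\eta)=\sum_J g_J\,\dlog y_J.
\end{equation}

Suppose that $j=0$.
Then \eqref{leading} is the form $\psi^*\eta$, which is regular on the domain of $\psi$.
So each $g_J/\prod_{l\in J}y_l$ is regular in codimension one.
It has negative degree because $r\ge1$.
By Lemma \ref{negative} all $g_J$ vanish, a contradiction.

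Suppose that $j>0$.
By Lemma \ref{negative}, we obtain a contradiction if we show that each $g_J$ is regular along every prime divisor $H\subset\Aff^\sigma$.
Let $\p$ be the height two prime of $\A$ corresponding to $H$, and put $B=\A_\p$.

We check that $t$ cuts out coordinate axes in $B$.
If $H$ is not a coordinate hyperplane, then $B/tB$ is the discrete valuation ring of $\Aff^\sigma$ at $H$.
If $H=\{y_l=0\}$, put $\tau=\sigma\setminus\{l\}$.
All facets of $\Gamma$ have $n$ elements, so the link of $\tau$ consists of isolated vertices.
Therefore $B/tB$ is the localization at the origin of
\[
K(y_k\mid k\in\tau)\,[\,y_i\mid \tau\cup\{i\}\text{ is a facet}\,]\big/\langle y_iy_{i'}\mid i\ne i'\rangle,
\]
which has the required form.

By resolution of singularities, we may choose $Y\to\Spec B$ as in Notation \ref{local} such that $Y\dashrightarrow W$ is a morphism.
Then $\E$ is nef on the exceptional curves.
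Consider $\xi=t^{-j}\eta$ as a rational section of $\E^\vee\otimes\Omega^r_{Y/K}(\log\Theta)$.
It has no poles outside $\Theta$.
The non-exceptional components of $\Theta$ correspond to facets $\sigma'$, and $\xi$ has no pole along them because $j\le j_{\sigma'}$.
So all poles of $\xi$ are exceptional.
Let $T_\sigma\subset Y$ be the component corresponding to $\sigma$.
It is the spectrum of the local ring of $\Aff^\sigma$ at $H$.

If $H$ is not a coordinate hyperplane, then $B$ is regular and \eqref{basis} is a basis of the logarithmic forms on $\Spec B$.
So the coefficients $t^{-j}c_J$ of $\xi$ have only exceptional poles.
By Proposition \ref{extension} with $r=0$, they are regular on $Y$.
Restricting to $T_\sigma$, we see that the $g_J$ are regular along $H$.

If $H=\{y_l=0\}$, Proposition \ref{extension} shows that $\xi$ is regular on $Y$.
At the closed point of $T_\sigma$, choose regular parameters $z_1,z_2$ such that $T_\sigma=\{z_1=0\}$ and $t$ is a unit times $z_1z_2^e$ with $e\ge0$.
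Take $\kappa=K(y_k\mid k\in\tau)$.
At this point $\Omega_{Y/K}(\log\Theta)$ has a basis consisting of $\dlog t$, the $dy_k$ with $k\in\tau$, and one of $\dlog z_2$, $dz_2$.
The map $\rho$ sends each of these to a form with at most a logarithmic pole along $H$.
So \eqref{leading} has at most a logarithmic pole along $H$.
The forms $\dlog y_J$ are a basis of such forms at the generic point of $H$.
Hence the $g_J$ are regular along $H$.
\end{proof}

\section{Gr\"obner bases of rational surfaces}
In this section $X$ is a smooth projective rational surface.
We degenerate $X$ to the cone over a nodal rational curve, then degenerate this cone to a union of planes, and finally subdivide the planes.

\subsection{An ample nodal curve}
A morphism $\gamma:\PP^1\to X$ is \emph{very free} if $\gamma^*T_X$ is ample.
We use three standard facts \cite[IV.3.9, II.7.6, II.1.7]{KollarBook}.
Any finite subset of $X$ lies on a very free curve.
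Two very free curves glued at a point deform to a very free curve.
If $Z\subset\PP^1$ is a finite subscheme with $H^1(\gamma^*T_X(-Z))=0$, then the restriction $\Hom(\PP^1,X)\to\Hom(Z,X)$ is smooth at $\gamma$.

\begin{Lemma}\label{curve}
There is an irreducible ample curve $D\subset X$ whose normalization is $\PP^1$, whose singularities are nodes, and which satisfies $-K_X\cdot D\ge2$.
\end{Lemma}
\begin{proof}
The deformations of a very free curve through a fixed point dominate $X$.
So the class $D_1$ of such a curve is nef, and $D_1^2>0$.
By the Hodge index theorem, only finitely many curves $C$ satisfy $D_1\cdot C=0$, and they have $C^2<0$.
Take a second very free curve, of class $D_2$, which meets all these curves and the first curve.
Then $D_1+D_2$ is ample by Nakai's criterion, and it is the class of a very free curve $\gamma$.
Composing $\gamma$ with a self-map of $\PP^1$ of degree $3$, we may assume that $\gamma^*T_X=\OO(a)\oplus\OO(b)$ with $a,b\ge3$.
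The class of $\gamma$ is still ample.

Now $H^1(\gamma^*T_X(-Z))=0$ for all $Z$ of length at most $4$.
A ramification point imposes $2$ conditions and depends on $1$ parameter.
Two points with the same image and the same tangent line impose $3$ conditions and depend on $2$ parameters.
Three points with the same image impose $4$ conditions and depend on $3$ parameters.
So a general deformation of $\gamma$ has none of these, and it is birational onto a nodal curve $D$.
Finally, $-K_X\cdot D=a+b\ge2$.
\end{proof}

\subsection{A basis of the section ring}
Put $L=\OO_X(D)$ and $R=\bigoplus_{k\ge0}H^0(X,L^k)$, and let $t\in R_1$ define $D$.
Let $d=D^2$, and let $g$ be the number of nodes of $D$.
By adjunction, $d-2g=-K_X\cdot D-2\ge0$.
Choose a set $\mathcal P$ of $d$ distinct points on the normalization $\PP^1$ containing the $2g$ preimages of the nodes.
Two points over the same node are said to be \emph{paired}.

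Let $s$ be a section of the pull-back of $L$ to $\PP^1$ with divisor $\mathcal P$.
Choose a coordinate $z$ on $\PP^1$ with $\infty\notin\mathcal P$, and put $z_p=\lambda_p/(z-p)$ for $p\in\mathcal P$.
We choose the constants $\lambda_p\ne0$ so that, for paired points $p$ and $p'$, the values $(sz_p)(p)$ and $(sz_{p'})(p')$ agree in the fiber of $L$ at the node.
For $k\ge1$, partial fractions show that $H^0(D,L^k)$ has the following basis:
\begin{equation}\label{curvebasis}
\begin{gathered}
s^k,\qquad s^kz_p^c\quad(p\in\mathcal P,\ 0<c<k),\\
s^kz_p^k\quad(p\text{ unpaired}),\qquad s^k(z_p^k+z_{p'}^k)\quad(p,p'\text{ paired}).
\end{gathered}
\end{equation}
It has $kd+1-g$ elements, so $H^1(D,L^k)=0$.
Since $H^1(X,\OO_X)=0$, induction gives $H^1(X,L^k)=0$ for all $k\ge0$.
Hence $R/tR=\bigoplus_{k\ge0}H^0(D,L^k)$.

\begin{Definition}
For each $p\in\mathcal P$ take a copy of $\N^3$, called the \emph{sheet} $p$, with elements $(p;a,b,c)$.
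Let $\Lambda$ be the union of the sheets with the identifications
\begin{align*}
(p;a,b,0)&=(p';a,b,0)&&\text{for all }p,p',\\
(p;a,0,c)&=(p';a,0,c)&&\text{for paired }p,p'.
\end{align*}
Let $\Lambda_k$ be the set of elements with $a+b+c=k$.
The \emph{weight} of $m=(p;a,b,c)$ is $\wt(m)=(-a,c)$, and weights are compared lexicographically.
For $m,m'\in\Lambda$, let $m*m'\subset\Lambda$ be the set of sums $m+m'$ computed in the sheets containing both $m$ and $m'$.
\end{Definition}

For $m=(p;a,b,c)$, consider the section $s^{b+c}z_p^c$.
If $b=0<c$ and $p$ is paired with $p'$, use $s^c(z_p^c+z_{p'}^c)$ instead.
Lift each of these sections once and for all to $R_{b+c}$, and let $e_m$ be $t^a$ times the lift.
By \eqref{curvebasis}, the $e_m$ with $m\in\Lambda_k$ form a basis of $R_k$.

\begin{Lemma}\label{product}
For $m,m'\in\Lambda$, the difference
\[
e_me_{m'}-\sum_{m''\in m*m'}e_{m''}
\]
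is a linear combination of basis elements of weight less than $\wt(m)+\wt(m')$.
\end{Lemma}
\begin{proof}
Let $(a,b,c)$ and $(a',b',c')$ be the coordinates of $m$ and $m'$.
The multiples of $t^{a+a'+1}$ are combinations of basis elements of smaller weight.
So we may divide by $t^{a+a'}$ and compute on $D$.
If $c=0$ or $c'=0$, one factor is a power of $s$, and the product is exactly the stated sum.

If $c,c'>0$, the product is a power of $s$ times
\[
\Bigl(\sum_{p\ni m}z_p^c\Bigr)\Bigl(\sum_{p\ni m'}z_p^{c'}\Bigr)=\sum_{p\ni m,m'}z_p^{c+c'}+h,
\]
where the sums run over the sheets containing the indicated elements.
The first term on the right gives the stated sum.
The function $h$ has poles only on $\mathcal P$, of order less than $c+c'$.
It therefore contributes only basis elements whose third coordinate is less than $c+c'$.
\end{proof}

\subsection{A square-free quadratic initial ideal}
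The triangle $\{(a,b,c)\in\mathbb R_{\ge0}^3\mid a+b+c=3\}$ has nine lattice points on its boundary, and the center $(1,1,1)$.
Let $\mathcal T$ be the triangulation which is the cone from the center over the boundary $9$-cycle.
It is unimodular: each point of $\N^3$ with coordinate sum $3k$ is uniquely a sum of $k$ vertices of a face, repetitions allowed.
Placing a copy of $\mathcal T$ in each sheet, we obtain a simplicial complex $\Sigma$ with vertex set $\Lambda_3$.

We call a vertex \emph{inner} if $b>0$ and $c>0$.
An inner vertex lies in exactly one sheet.
A face of $\mathcal T$ without inner vertices is contained in the side $b=0$ or in the side $c=0$.

\begin{Lemma}\label{flag}
The ideal $I_\Sigma$ is generated by quadratic monomials.
\end{Lemma}
\begin{proof}
We must show that a set of pairwise adjacent vertices is a face.
If the set contains an inner vertex, then it lies in the sheet of that vertex.
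Adjacency within a sheet depends only on the coordinates $(a,b,c)$, and pairwise adjacent vertices of $\mathcal T$ form a face.
If the set contains no inner vertex, then it lies in the subcomplex induced on the remaining vertices.
This subcomplex is a tree, made of paths issuing from $(3,0,0)$, so the set is a face.
\end{proof}

\begin{Theorem}\label{rational}
The line bundle $L^3$ is very ample.
With respect to the coordinates $e_m$, $m\in\Lambda_3$, and a suitable term order, the initial ideal of $X$ is $I_\Sigma$.
In particular, every smooth projective rational surface admits a square-free quadratic initial ideal.
\end{Theorem}
\begin{proof}
Let $S=K[x_m\mid m\in\Lambda_3]$, and define $\phi:S\to\bigoplus_kR_{3k}$ by $x_m\mapsto e_m$.
Call a monomial \emph{standard} if its support is a face of $\Sigma$.
By unimodularity, summation gives a bijection between the standard monomials of degree $k$ and $\Lambda_{3k}$.
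Write $x^{[m]}$ for the standard monomial corresponding to $m$.

We claim that $\phi(x^{[m]})$ is $e_m$ plus basis elements of smaller weight.
If the support contains an inner vertex, we multiply the factors starting from that vertex, and every partial sum lies in exactly one sheet.
Otherwise all the factors and partial sums lie on one side, $b=0$ or $c=0$.
In both cases the set $m'*m''$ has exactly one element at each step.
So the claim follows from Lemma \ref{product}.

Thus the images of the standard monomials form a basis of $\bigoplus_kR_{3k}$, and $\phi$ is surjective.
Since $L$ is ample, $L^3$ is very ample and $I_X=\ker\phi$.

Put $h(m)=0$ if $m$ is the center of a sheet, and $h(m)=a^2+b^2+c^2\in\{5,9\}$ for the other vertices.
Extend $\wt$ and $h$ additively to monomials.
Let $\prec$ compare monomials first by degree, then by $\wt$, then by $h$, and then by any term order.

Let $m$ and $m'$ be distinct non-adjacent vertices.
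By Lemma \ref{product} and the claim, $x_mx_{m'}$ is congruent modulo $I_X$ to $\sum_{m''\in m*m'}x^{[m'']}$ plus standard monomials of smaller weight.
For $m''\in m*m'$, we have $\wt(x^{[m'']})=\wt(x_mx_{m'})$, and we check that $h(x^{[m'']})<h(x_mx_{m'})$.
In a sheet containing both, $m$ and $m'$ are non-adjacent boundary points of the triangle.
If they lie on a common side, the inequality follows from the strict convexity of $h$ along that side.
Otherwise $m''$ has three positive coordinates, so $x^{[m'']}$ involves the center, and
\[
h(x^{[m'']})\le9<10\le h(x_mx_{m'}).
\]

Hence $x_mx_{m'}\in\initial_\prec(I_X)$.
By Lemma \ref{flag}, $I_\Sigma\subset\initial_\prec(I_X)$.
The two ideals have the same Hilbert function, so they are equal.
\end{proof}

\section{Applications}
\subsection{Minimal models and \'etale covers}
\begin{Theorem}\label{birational}
Suppose that $X$ admits a square-free initial ideal.
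\begin{enumerate}
\item Let $V$ be a projective variety of positive dimension with canonical singularities such that $K_V$ is Cartier and nef.
Then there is no dominant rational map $X\dashrightarrow V$.
\item The smooth projective models of $X$ have no non-trivial connected finite \'etale covers.
\item The base of the maximal rationally connected fibration of a smooth model of $X$ has dimension $0$ or at least $3$.
In particular, $X$ is rational if $\dim X\le2$, and $X$ is rationally connected if it is a uniruled threefold.
\end{enumerate}
\end{Theorem}
\begin{proof}
(1) Suppose that there is such a map.
Choose a resolution $\pi:V'\to V$ and a smooth projective model $W$ of $X$ with a dominant morphism $f:W\to V'$.
As $V$ has canonical singularities, $\pi^*\omega_V\subset\omega_{V'}$.
Pulling back forms gives a non-zero map from the nef line bundle $f^*\pi^*\omega_V$ to $\Omega_W^{\dim V}$.
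This contradicts Theorem \ref{main}.

(2) Let $W$ be a smooth projective model, and $\pi:W'\to W$ a connected \'etale cover of degree $e$.
The bundle $\E=(\pi_*\OO_{W'})^\vee$ becomes trivial on a finite cover, so it is nef.
By Theorem \ref{main},
\[
H^0(W',\Omega^r_{W'})=\Hom(\E,\Omega_W^r)=0\qquad(r\ge1).
\]
By Hodge symmetry, $\chi(\OO_{W'})=1$.
Since $\chi(\OO_{W'})=e\,\chi(\OO_W)$, we get $e=1$.

(3) If the base has positive dimension, it is not uniruled \cite{GHS}.
A curve or a surface which is not uniruled has a smooth projective model with nef canonical class.
So the first assertion follows from (1).
The rest follows because rationally connected curves and surfaces are rational, and the base has dimension at most $2$ for a uniruled threefold.
\end{proof}

Theorems \ref{birational} and \ref{rational} together give the classification.

\begin{Theorem}\label{classification}
A smooth projective surface admits a square-free initial ideal if and only if it is rational.
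In this case it admits a square-free quadratic initial ideal.\qed
\end{Theorem}

\begin{Remark}\label{limits}
We do not know whether every variety admitting a square-free initial ideal is rationally connected.
For threefolds, Theorem \ref{birational} leaves only the case of a non-uniruled threefold whose minimal models all have non-Cartier canonical divisor.
Our argument does not reach this case.
The second inequality of Lemma \ref{numerical} can fail for divisors with fractional coefficients when there are three or more axes, so $\E$ cannot be replaced by a nef $\mathbb Q$-divisor.
\end{Remark}

\subsection{Veronese subrings}
Let $S$ be a polynomial ring, and let $\phi_k$ be the monomial homomorphism from a polynomial ring onto the $k$-th Veronese subring of $S$.
For a homogeneous ideal $I\subset S$, the contraction ideal $\phi_k^{-1}(I)$ defines the $k$-th Veronese subring of $S/I$.

\begin{Theorem}
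Let $I\subset S$ be the prime ideal of a projective surface $X$.
\begin{enumerate}
\item If $X$ is not rational, then $\phi_k^{-1}(I)$ has no square-free initial ideal for any $k\ge1$, in any coordinates.
\item If $X$ is smooth and rational and is embedded as in Theorem \ref{rational}, then $\phi_k^{-1}(I)$ has a square-free quadratic initial ideal for every $k\ge1$.
\end{enumerate}
\end{Theorem}
\begin{proof}
The ideal $\phi_k^{-1}(I)$ defines an embedding of $X$, so (1) follows from Theorem \ref{birational}.
By \cite[Theorem 4.1]{Shibuta}, if $I$ has a square-free initial ideal generated in degree at most two, then so has $\phi_k^{-1}(I)$.
This gives (2).
\end{proof}

\subsection{Algebras with straightening laws}
Let $R$ be a homogeneous algebra with straightening laws on a finite poset \cite{DEP}.
The straightening relations are a Gr\"obner basis for a reverse lexicographic order, and their initial terms are the products of incomparable elements.
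So the defining ideal of $R$ has a square-free initial ideal, and Theorem \ref{birational} applies.
Three-dimensional Gorenstein domains of this kind were studied by Hibi--Watanabe \cite{HW}; we need no Gorenstein hypothesis.

\begin{Theorem}
Let $R$ be a homogeneous algebra with straightening laws over $K$ which is a domain of dimension at least two.
\begin{enumerate}
\item If $\dim R=3$, then $\Proj R$ is a rational surface.
\item If $\Proj R$ is smooth, then its canonical class is not nef, and it has no non-trivial connected finite \'etale covers.\qed
\end{enumerate}
\end{Theorem}

\end{document}
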